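\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\pa}{\mathrm{par}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Computing All Factors of a Substitution Subshift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an algorithm that lists, up to conjugacy, all aperiodic subshift
factors of a given minimal morphic subshift. Durand and Leroy had asked
whether such an algorithm exists. We also show that flow equivalence of these
subshifts is decidable, and hence so is homeomorphism of one-dimensional
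primitive substitution tiling spaces.
\end{abstract}

\section{Introduction}

Iterated morphisms have supplied examples of minimal dynamical systems since
the work of Morse, and a basic task is to find out how these systems are
related to one another. A {\it subshift} is a nonempty closed shift-invariant
set of two-sided infinite words over a finite alphabet. It is {\it minimal} if
it contains no smaller subshift. A {\it factor map} between subshifts is a
continuous surjection that commutes with the shift, and its image is a
{\it factor}. A bijective factor map is a {\it conjugacy}. For example, adding
adjacent letters modulo $2$ maps the Thue--Morse subshift, generated by
$0 \to 01$, $1 \to 10$, onto the period-doubling subshift, generated by
$1 \to 10$, $0 \to 11$.

Much is known about comparing two {\it given} subshifts of this kind.
Substitutions of constant length were treated by Host and Parreau \cite{HP} and
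by Coven, Quas and Yassawi \cite{CQY}, and Pisot substitutions by Salo and
T\"orm\"a \cite{ST}. Durand and Leroy \cite{DL} then showed, for any two minimal
morphic subshifts, how to decide whether one is a factor of the other and
whether they are conjugate.

A different task is to start from one subshift and find all of its factors.
The following result of Durand \cite{D00} shows that the answer is a finite
list.

\begin{proposition}
The subshift of a primitive substitution has only finitely many aperiodic
subshift factors, up to conjugacy.
\end{proposition}

Espinoza \cite{Es} extended this to minimal subshifts of finite topological
rank. These results bound the number of factors, but not the size of the codes
that produce them. The bound on codes in \cite{DL} depends on the target
subshift. So by enumerating codes one eventually sees every factor, but one does
not know when to stop. For substitutions of constant length, Coven, Dekking and
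Keane \cite{CDK} gave a listing procedure among substitutions of the same
length, and M\"ullner and Yassawi \cite{MY} showed that the factors are again
of constant length, up to conjugacy. For a general minimal morphic subshift
$(X,S)$, Durand and Leroy \cite[Section 10]{DL} asked, ``Can we compute a finite
set of primitive substitutions $\{\sigma_1, \ldots, \sigma_N\}$ such that any
aperiodic factor subshift of $(X,S)$ is isomorphic to some
$(X_{\sigma_n},S)$?''

A related problem is classification up to {\it flow equivalence}, which
amounts to classifying one-dimensional substitution tiling spaces up to
orientation-preserving homeomorphism. Barge and Diamond \cite{BD} found a
complete invariant, and the homeomorphisms themselves were studied in
\cite{BS,SY}. The invariant asserts the existence of an infinite commuting
diagram of morphisms, and we know of no earlier algorithm for testing it.

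Our approach resembles, in outline, the proof by Cassaigne, Currie, Schaeffer and
Shallit \cite{CCSS} that a certain morphic word has no additive cubes. They
follow a hypothetical cube back through the morphism. Using a lattice and the
eigenvalues of the incidence matrix, they confine all of its ancestors to an
explicit finite set, and then they search that set. We borrow their notion of ancestors, with a factor
map in place of the cube. In \cite{CCSS}, and in its generalization \cite{RR},
the finite set records integer vectors, and eigenvalues of modulus $1$ must be
excluded. Here we discard all lengths when we pass to the finite set, and
recover them afterwards from a lattice. As a result we need no hypothesis on
the eigenvalues. We also borrow the use of return words in factors from
\cite{D98,D00}, and the use of maps that combine codes with morphisms from
\cite{ST}.

In this paper we answer the question of Durand and Leroy affirmatively
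(Theorem~\ref{thm:main}). It follows that one can decide whether two minimal
morphic subshifts have a common aperiodic factor. We then prove that flow
equivalence of minimal morphic subshifts is decidable (Theorem~\ref{thm:flow}).

\section{Notation and definitions}

We write $S$ for the shift, $(Sx)[i] = x[i+1]$, and $x[i,j)$ for the word
$x[i] \cdots x[j-1]$. To avoid a clash of terms, we call the words $x[i,j)$
with $x \in X$ the {\it blocks} of $X$, and keep ``factor'' for its dynamical
meaning. The set of blocks of length $k$ is $L_k(X)$.

If $X$ is minimal, then for each $k$ there is a least integer $\rec(k)$ such
that every block of length $\rec(k)$ contains all blocks of length $k$. A
minimal subshift is {\it aperiodic} if it is infinite. In that case it is
uncountable, it has no periodic points, and $|L_k(X)| > k$ for all $k$ by the
Morse--Hedlund theorem. Every forward or backward half-orbit in a minimal
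subshift is dense.

\subsection{Block morphisms and kernels}

\begin{definition}
Let $X$ be a minimal subshift and $\Delta$ a finite alphabet. A {\it block
morphism} on $X$ with {\it window} $r \geq 1$ is a map
$f : L_r(X) \to \Delta^*$ whose values, called its {\it images}, are not all
empty. For $x \in X$ we put
$$ f(x) = \cdots f(x[-1,r-1)) \; . \; f(x[0,r)) \, f(x[1,r+1)) \cdots , $$
where position $0$ is the first one after the period. We let $f[X]$ be the set
of all shifts of the words $f(x)$.
\end{definition}

These are essentially the dill maps of \cite{ST}. By minimality, nonempty
images occur with bounded gaps. Hence $f(x)$ is a two-sided infinite word
depending continuously on $x$, and $f(Sx)$ is a shift of $f(x)$. It follows that
$f[X]$ is a minimal subshift. A window can always be enlarged. If $g$ is a
block morphism on $f[X]$, then the composition $gf$ is a block morphism on $X$.

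A block morphism whose images are single letters is a {\it block code}. By the
Curtis--Hedlund--Lyndon theorem, every factor map is a block code followed by a
power of $S$.

A block morphism $f$ maps the set of $S$-orbits of $X$ onto the set of
$S$-orbits of $f[X]$.

\begin{definition}
The {\it kernel} $E_f$ is the equivalence relation on the orbits of $X$ in
which two orbits are related if $f$ maps them to the same orbit.
\end{definition}

Note that $E_{gf} = E_f$ whenever $g$ is injective on orbits.

\subsection{Matrices and eigenvalues}

Let $\sigma : \Sigma^* \to \Sigma^*$ be a {\it primitive substitution}, that
is, a morphism whose incidence matrix $M$ has a positive power. Its subshift
$X_\sigma$ consists of the two-sided words all of whose blocks occur in some
$\sigma^n(a)$. Until further notice we fix $\sigma$, write $X = X_\sigma$, and
assume that $X$ is infinite. Then $X$ is minimal, and $L_k(X)$ and $\rec(k)$ are
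computable; see \cite{Qu} for background.

Let $\psi(v) \in \Z^\Sigma$ be the Parikh vector of a word $v$, and let
$\ell_n \in \Z^\Sigma$ be the vector with entries $\ell_n(a) = |\sigma^n(a)|$.
Thus
$$ \ell_{n+1} = M^T \ell_n \qquad \text{and} \qquad
|\sigma^n(v)| = \ell_n \cdot \psi(v). $$
By the Perron--Frobenius theorem, $M$ has a dominant eigenvalue $\lambda > 1$,
and $\lambda^{-n} \ell_n$ converges to a positive eigenvector $\ell_\infty$ of
$M^T$.

Choose $s \geq 1$ such that each $\sigma^s(a)$ contains every block of length
$2$ at least twice, and put $Q = \max_a |\sigma^s(a)|$. Write $\ell_n^+$ and
$\ell_n^-$ for the largest and smallest entries of $\ell_n$. These are
nondecreasing in $n$, and
$2\ell_n^+ \leq \ell_{n+s}^- \leq \ell_{n+s}^+ \leq Q \ell_n^+$. Consequently,
for all $n \geq 0$,
\begin{equation} \label{eq:growth}
\ell_n^+ \leq Q \ell_n^-, \qquad \ell_{n+1}^+ \leq Q \ell_n^+, \qquad
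\sum_{i<n} \ell_i^+ \leq 2s \, \ell_n^+ .
\end{equation}

\subsection{Parents and ancestors}

We rely on Moss\'e's recognizability theorem \cite{Mo92,Mo96}.

\begin{theorem} \label{thm:mosse}
For each $n \geq 0$, every $x \in X$ can be written in exactly one way as
$x = S^j \sigma^n(z)$ with $z \in X$ and $0 \leq j < |\sigma^n(z[0])|$.
\end{theorem}

The map $(z,j) \mapsto S^j\sigma^n(z)$ is therefore a continuous bijection
between compact spaces, and so a homeomorphism. We need the following effective
form, which is known (compare \cite{DL17}).

\begin{lemma} \label{lem:window}
One can compute an integer $C$ such that, for every $n$, the pair $(j,z[0])$
in Theorem~\ref{thm:mosse} is determined by, and computable from, the letters
$x[i]$ with $|i| \leq C \ell_n^+$.
\end{lemma}

\begin{proof}
For $n = 1$, continuity gives an $L$ such that the letters with $|i| \leq L$
suffice. We can test a proposed $L$ by inspecting the images under $\sigma$ of
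the blocks of length $2L+1$, so we can find one.

Suppose that radius $t_n$ suffices for $\sigma^n$, where $t_0 = 0$. If
$x = S^j\sigma^n(z)$, then radius $t_n + L\ell_n^+$ determines $j$ and
$z[-L,L+1)$. These determine the pair belonging to $\sigma^{n+1}$. So we may
take $t_n = L \sum_{i<n} \ell_i^+$, and $C = 2sL$ works by (\ref{eq:growth}).
\end{proof}

Theorem~\ref{thm:mosse} also shows that $\sigma$ permutes the orbits of $X$.

\begin{definition}
Let $E$ be an equivalence relation on the orbits of $X$. Its {\it parent}
$\pa(E)$ relates two orbits if their images under $\sigma$ are related by $E$.
The relations $\pa^n(E)$ are the {\it ancestors} of $E$.
\end{definition}

We will use two properties repeatedly.
\begin{enumerate}
\item The map $\pa$ is injective, because $\sigma$ permutes the orbits.
\item We have $\pa^n(E_f) = E_{f\sigma^n}$ for every block morphism $f$ on $X$.
\end{enumerate}

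\subsection{Known decision procedures}

A {\it morphic word} is an infinite word obtained by applying a morphism to an
infinite fixed point of an iterated morphism. A {\it minimal morphic subshift}
is the subshift with the same blocks as a uniformly recurrent morphic word. It
is given to an algorithm by the two morphisms and the starting letter.

\begin{theorem} \label{thm:known}
\begin{itemize}
\item[(a)] Every aperiodic minimal morphic subshift is conjugate to $X_\tau$
for some primitive substitution $\tau$ \cite{D13a,DHS}.
\item[(b)] It is decidable whether a minimal morphic subshift is aperiodic
\cite{D13b,Mi}.
\item[(c)] It is decidable whether two minimal morphic subshifts are conjugate
\cite{DL}.
\end{itemize}
\end{theorem}

By (c), the substitution in (a) can be found by trying all candidates.

If $f$ is a block morphism on $X$ with window $r$, then $f[X]$ is a minimal
morphic subshift with a computable presentation. Indeed, the recoding of $X$ by
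blocks of length $r$ is generated by a computable primitive substitution
\cite[Chapter 5]{Qu}, and $f$ acts on this recoding as an ordinary morphism.

\section{Bounding the ancestors}

Let $f$ be a block morphism on $X$ with $f[X]$ aperiodic. Its window and its
images may be arbitrarily long. In this section we show that its kernel
nevertheless belongs to a finite set that depends only on $\sigma$. The argument
has three steps.
\begin{enumerate}
\item For large $n$, the map $f\sigma^n$ has window $2$ and images of comparable
lengths.
\item We replace these long images by single letters or empty words, keeping the
kernel unchanged and the window bounded.
\item We deduce that the sequence of ancestors of $E_f$ is purely periodic.
\end{enumerate}

\subsection{Balancing the images}

Call a block morphism $F$ on $X$ {\it balanced of size $H$} if it has window
$2$, its longest image has length $H$, and all its images have length at least
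$H/Q$. The {\it pieces} of $F(z)$ are the words $F(z[i,i+2))$ of which it is
made.

\begin{lemma} \label{lem:balanced}
If $f$ is a block morphism on $X$, then $f\sigma^n$ is balanced for all
sufficiently large $n$.
\end{lemma}

\begin{proof}
Let $f$ have window $r$, and suppose $\ell_n^- \geq r$. For $ab \in L_2(X)$, let
$f_n(ab)$ be the concatenation of the images under $f$ of those length-$r$
blocks of $\sigma^n(ab)$ that start in $\sigma^n(a)$. Then $f_n = f\sigma^n$.
Let $H_n$ be the length of its longest image.

The word $f_{n+s}(ab)$ is a concatenation of $|\sigma^s(a)| \leq Q$ images of
$f_n$. Every image of $f_n$ is among them, by the choice of $s$. So all images
of $f_{n+s}$ have length between $H_n$ and $QH_n$.
\end{proof}

\begin{lemma} \label{lem:pieces}
Let $F$ be balanced of size $H$, let $Y = F[X]$, and let $c \geq 1$ be an
integer.
\begin{itemize}
\item[(a)] If $g$ is a block morphism on $Y$ with window $cH$, then $gF$ has
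window $cQ+2$.
\item[(b)] Every block of $Y$ of length $(\rec(cQ+2)+1)H$ contains all blocks
of $Y$ of length $cH$. Here $\rec$ is the function belonging to $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Any $cQ$ consecutive pieces have total length at least $cH$. So a block of
length $cH$ that starts in piece $i$ of $F(z)$ lies within pieces
$i, \ldots, i+cQ$. These pieces are determined by $z[i,i+cQ+2)$, which proves
(a).

For (b), put $K = \rec(cQ+2)$. A block of $F(z)$ of length $(K+1)H$ contains
$K$ complete consecutive pieces, say those numbered $i, \ldots, i+K-1$. The
word $z[i,i+K)$ contains every block of $X$ of length $cQ+2$. Hence these $K$
pieces contain every possible run of $cQ+1$ consecutive pieces, and so every
block of $Y$ of length $cH$.
\end{proof}

\subsection{Templates}

Define the following constants, all computable from $\sigma$:
\begin{align*}
K_1 &= \rec(Q+2)+1, & R &= (K_2+1)Q+2, \\
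K_2 &= \rec(K_1Q+2)+1, & N &= |L_R(X)| .
\end{align*}

\begin{definition}
A {\it template} is a block morphism
$\varphi : L_R(X) \to \{\varepsilon, 1, 2, \ldots, N\}$, where $\varepsilon$ is
the empty word and $1, \ldots, N$ are letters.
\end{definition}

There are fewer than $T = (N+1)^N$ templates.

\begin{theorem} \label{thm:template}
Let $f$ be a block morphism on $X$ such that $Y = f[X]$ is aperiodic. For all
sufficiently large $n$ there is a block morphism $g$ on $Y$, injective on
orbits, such that $\varphi = gf\sigma^n$ is a template. In particular,
$E_\varphi = \pa^n(E_f)$.
\end{theorem}

\begin{proof}
Take $n$ so large that $F = f\sigma^n$ is balanced, say of size $H$. Choose any
block $u$ of $Y$ of length $K_1H$.

We claim that distinct occurrences of $u$ in a point of $Y$ start more than $H$
positions apart. Otherwise $u$ has a period $p \leq H$, and so it contains at
most $H$ distinct words of length $H$. But $u$ contains all of $L_H(Y)$, by
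Lemma~\ref{lem:pieces}(b) with $c=1$. This contradicts $|L_H(Y)| > H$.

By Lemma~\ref{lem:pieces}(b) with $c = K_1$, every block of $Y$ of length $K_2H$
contains $u$. If consecutive occurrences of $u$ in $y \in Y$ start at $p < p'$,
call $y[p,p')$ the {\it return word} at $p$. The block of length $(K_2+1)H$
starting at $p$ tells us whether $u$ occurs at $p$, and if so, what the return
word at $p$ is.

Number the return words $1, 2, \ldots$. Let $g$ be the block morphism with
window $(K_2+1)H$ that outputs the number of the return word where $u$ occurs,
and $\varepsilon$ elsewhere. Since $y$ is the concatenation of its return words,
$g(y)$ determines $y$ up to a shift. So $g$ is injective on orbits.

By Lemma~\ref{lem:pieces}(a), the map $\varphi = gF$ has window $R$. At most one
occurrence of $u$ starts in each piece, so the images of $\varphi$ have length
at most $1$. The number of each return word is an image of $\varphi$, so there
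are at most $N$ return words. Thus $\varphi$ is a template.
\end{proof}

\subsection{Periodicity of the ancestors}

\begin{corollary} \label{cor:periodic}
Let $f$ be a block morphism on $X$ such that $f[X]$ is aperiodic. Then
$\pa^n(E_f) = E_f$ whenever $T!$ divides $n$. Moreover, $E_f$ is the kernel of
a template.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:template}, all sufficiently remote ancestors of $E_f$ lie
in a set of fewer than $T$ relations. So $\pa^{m+p}(E_f) = \pa^m(E_f)$ for some
$m$ and some $p$ with $1 \leq p \leq T$. Since $\pa$ is injective, we get
$\pa^p(E_f) = E_f$, which gives the first assertion. For the second, apply
Theorem~\ref{thm:template} with $n$ a large multiple of $T!$.
\end{proof}

\section{Main algorithm}

A template remembers nothing about lengths, and the subshift $\varphi[X]$ is
usually not a factor of $X$. In this section we put the lengths back.

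\subsection{The kernel determines the factor}

We first check that nothing was lost by working with orbits instead of points.

\begin{lemma} \label{lem:rigid}
Let $\pi : X \to Y$ and $\pi' : X \to Y'$ be block codes onto aperiodic
subshifts. If $E_\pi = E_{\pi'}$, then $\pi' = h\pi$ for a conjugacy
$h : Y \to Y'$.
\end{lemma}

\begin{proof}
Suppose $\pi(x) = \pi(x')$. Since the kernels agree, $\pi'(x') = S^j\pi'(x)$ for
some $j$. We show that $j = 0$. The set
$$ Z = \{ (v,v') \in X \times X \ : \ \pi(v') = \pi(v) \text{ and }
\pi'(v') = S^j\pi'(v) \} $$
is nonempty, closed, and invariant under $S \times S$. By minimality, its
projection to the first coordinate is all of $X$. So we can choose
$x_0 = x, x_1, x_2, \ldots$ with $(x_k,x_{k+1}) \in Z$ for all $k$. All $x_k$
lie in the fibre $\Phi = \pi^{-1}(\pi(x))$, and $\pi'(x_k) = S^{kj}\pi'(x)$.

The set $\pi'(\Phi)$ is closed. It is also countable, because
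$E_\pi = E_{\pi'}$ forces it into a single orbit. If $j \neq 0$, then the union
of $|j|$ consecutive shifts of $\pi'(\Phi)$ is a closed countable set containing
a half-orbit of $\pi'(x)$. This half-orbit is dense in the uncountable set $Y'$,
a contradiction.

By symmetry, $\pi$ and $\pi'$ have the same fibres. So there is a bijection $h$
with $\pi' = h\pi$. It commutes with $S$, and it is continuous by compactness.
\end{proof}

\subsection{The lattice of a template}

Fix a template $\varphi$. Say that position $i$ of $z \in X$ is {\it marked} if
$\varphi(z[i,i+R)) \neq \varepsilon$. Introduce an unknown {\it length}
$\rho(k)$ for each letter $k$ in the range of $\varphi$, and an unknown
{\it offset} $o(w)$ for each $w \in L_R(X)$ with $\varphi(w) \neq \varepsilon$.

For $\ell \in \R^\Sigma$, let $\mathcal{S}(\varphi,\ell)$ be the system of all
equations
\begin{equation} \label{eq:system}
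\rho\bigl(\varphi(z[0,R))\bigr) \; = \; \ell \cdot \psi(z[0,i))
+ o(z[i,i+R)) - o(z[0,R)),
\end{equation}
where $z \in X$, position $0$ of $z$ is marked, and $i > 0$ is the next marked
position. Since $i \leq \rec(R)$, there are finitely many equations and we can
list them. Call a solution {\it positive} if every $\rho(k)$ is positive; the
offsets may have either sign. Define the lattice
$$ \mathfrak{L}_\varphi = \{ \ell \in \Z^\Sigma \ : \
\mathcal{S}(\varphi,\ell) \text{ has an integer solution} \}. $$

For an illustration, take the Thue--Morse subshift and use window $2$ in place
of $R$. Let $\varphi(00) = \varphi(11) = 1$ and $\varphi(01) = \varphi(10) = 2$.
Eliminating the offsets gives
$$ 2\rho(2) = \ell(0)+\ell(1), \qquad
\rho(1)+2\rho(2) = 2\ell(0)+\ell(1) = \ell(0)+2\ell(1), $$
and $\mathfrak{L}_\varphi$ is generated by $(1,1)$. It contains every
$\ell_n = (2^n,2^n)$, and the construction below recovers the period-doubling
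factor.

The next two propositions pass from factor maps to solutions and back.

\begin{proposition} \label{prop:tosolution}
Let $\pi$ be a block code on $X$ with aperiodic image. For all sufficiently
large $n$ there is a template $\varphi$ such that $E_\varphi = \pa^n(E_\pi)$ and
$\mathcal{S}(\varphi,\ell_n)$ has an integer solution with
$\rho(k) \geq \ell_n^+$ for all $k$.
\end{proposition}

\begin{proof}
Apply the proof of Theorem~\ref{thm:template} to $f = \pi$. As $\pi$ is a block
code, piece $i$ of $\pi\sigma^n(z)$ has length $|\sigma^n(z[i])|$, and so
$H = \ell_n^+$. Let $\rho(k)$ be the length of return word $k$, which exceeds
$H$.

If position $0$ of $z$ is marked, then exactly one occurrence of $u$ starts in
piece $0$. Its starting position is determined by $w = z[0,R)$; call it $o(w)$.
If $i$ is the next marked position, then the next occurrence of $u$ starts at
$|\sigma^n(z[0,i))| + o(z[i,i+R))$. The difference of the two positions is the
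length of the return word, and this is (\ref{eq:system}).
\end{proof}

\begin{proposition} \label{prop:tofactor}
Given a template $\varphi$, an integer $n \geq 0$, and a positive integer
solution of $\mathcal{S}(\varphi,\ell_n)$, one can compute a block code $\pi'$
on $X$ with $\pa^n(E_{\pi'}) = E_\varphi$.
\end{proposition}

\begin{proof}
For $z \in X$, let $p_i(z)$ be the position in $\sigma^n(z)$ at which
$\sigma^n(z[i])$ starts, so that $p_0(z) = 0$. Define a two-sided word $y(z)$
over $\{0,1,\ldots,N\}$ as follows. For each marked position $i$, write the
letter $\varphi(z[i,i+R))$ at position $p_i(z) + o(z[i,i+R))$. Write $0$
everywhere else.

By (\ref{eq:system}), applied to the shifts of $z$, each letter $k$ written in
this way is followed by the next one at distance $\rho(k) \geq 1$. So $y(z)$ is
well defined. Up to a shift, it is obtained from $\varphi(z)$ by replacing each
$k$ with $k\,0^{\rho(k)-1}$. Erasing the zeros undoes this replacement. Hence
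$y(z)$ and $y(z')$ lie in the same orbit if and only if $\varphi(z)$ and
$\varphi(z')$ do.

The word $y(z)$ depends continuously on $z$, and
$y(Sz) = S^{|\sigma^n(z[0])|} y(z)$. By Theorem~\ref{thm:mosse}, the formula
$$ \pi'(S^j \sigma^n(z)) = S^j y(z), \qquad 0 \leq j < |\sigma^n(z[0])|, $$
therefore defines a continuous map on $X$ that commutes with $S$.
Lemma~\ref{lem:window} lets us compute a local rule for it. After composing with
a power of $S$, which does not affect kernels, we may take it to be a block
code. Finally $\pi'\sigma^n(z)$ is in the orbit of $y(z)$, so
$E_{\pi'\sigma^n} = E_\varphi$.
\end{proof}

\subsection{Reduction to a finite search}

The integer $n$ in Proposition~\ref{prop:tosolution} depends on $\pi$, and we
have no bound on it. We use the eigenvalues of $M$ to find a substitute.

Fix a positive multiple $P$ of $T!$ with the following property: if a quotient
of two nonzero eigenvalues of $M$ is a root of unity, then its order divides
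$P$. Such a $P$ is computable. No quotient of two distinct nonzero eigenvalues
of $M^P$ is then a root of unity.

We need the Skolem--Mahler--Lech theorem in the following form
\cite[Chapter 2]{EPSW}. Let $\alpha_1, \ldots, \alpha_e$ be nonzero complex
numbers such that $\alpha_i/\alpha_j$ is not a root of unity for $i \neq j$,
and let $q_1, \ldots, q_e$ be polynomials. If $\sum_i q_i(m)\alpha_i^m$ vanishes
for infinitely many integers $m$, then every $q_i$ is zero.

Call a template $\varphi$ {\it persistent} if, for infinitely many multiples $n$
of $P$, the system $\mathcal{S}(\varphi,\ell_n)$ has an integer solution with
$\rho(k) \geq \ell_n^+$ for all $k$.

\begin{proposition} \label{prop:search}
There is an algorithm that, given a template $\varphi$, either rejects it or
outputs a multiple $n$ of $P$ and a positive integer solution of
$\mathcal{S}(\varphi,\ell_n)$. It always halts, and it never rejects a
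persistent template.
\end{proposition}

\begin{proof}
Write $\mathcal{S}(\varphi,\ell)$ as $A\xi = B\ell$, where $\xi = (\rho,o)$ and
$A, B$ are integer matrices. Let $W$ be the rational subspace of those
$\ell \in \R^\Sigma$ for which there is a real solution. Then
$\mathfrak{L}_\varphi$ has finite index $d$ in $W \cap \Z^\Sigma$, and $W$,
$\mathfrak{L}_\varphi$ and $d$ are computable. Consider three conditions:
\begin{itemize}
\item[(i)] $\ell_{mP} \in W$ for all $m \geq |\Sigma|$;
\item[(ii)] $\ell_{mP} \in \mathfrak{L}_\varphi$ for infinitely many $m$;
\item[(iii)] $\mathcal{S}(\varphi,\ell_\infty)$ has a positive real solution.
\end{itemize}

We can decide whether all three hold. By the Cayley--Hamilton theorem, it is
enough to check (i) for $|\Sigma| \leq m < 2|\Sigma|$. For a vector in
$W \cap \Z^\Sigma$, membership in $\mathfrak{L}_\varphi$ depends only on its
residue modulo $d$. The residues of the $\ell_{mP}$ are obtained by iterating a
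map on a finite set, so (ii) is decidable once (i) holds. Condition (iii) depends
only on the direction of $\ell_\infty$, and it is a finite system of linear
equations and inequalities over $\mathbb{Q}(\lambda)$.

Next, a persistent template satisfies all three conditions. Condition (ii) is
immediate. For (i), let $\theta$ be a linear form vanishing on $W$. For
$m \geq |\Sigma|$ we have $\theta(\ell_{mP}) = \sum_i q_i(m)\alpha_i^m$, where
the $\alpha_i$ are the distinct nonzero eigenvalues of $M^P$ and the $q_i$ are
polynomials. This expression vanishes infinitely often, and so it vanishes
identically. For (iii), consider the set of $\ell \in \R^\Sigma$ for which there
is a real solution with $\rho(k) \geq \ell(a)$ for all $k$ and $a$. It is a
linear image of a polyhedral cone, and so it is a closed cone. It contains
$\lambda^{-n}\ell_n$ for infinitely many $n$. Hence it contains the positive
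vector $\ell_\infty$, which gives (iii).

The algorithm rejects $\varphi$ if one of the conditions fails. Otherwise it
enumerates the pairs $(n,\xi)$, with $n$ a multiple of $P$ and $\xi$ an integer
vector, until it finds a positive solution. It remains to show that one exists.

Let $\xi_\infty$ be a solution as in (iii); in particular $\ell_\infty \in W$.
Choose a linear map $G$ on $W$ with $AG\ell = B\ell$ for all $\ell \in W$. Let
$n$ run through the infinitely many multiples of $P$ with
$\ell_n \in \mathfrak{L}_\varphi$. Then
$$ \xi_n = \lambda^n \xi_\infty + G(\ell_n - \lambda^n \ell_\infty) $$
is a real solution of $\mathcal{S}(\varphi,\ell_n)$, and
$\lambda^{-n}\xi_n \to \xi_\infty$. So every length in $\xi_n$ tends to
$+\infty$. The integer solutions form a coset of the lattice of integer vectors
in $\ker A$, and this lattice spans $\ker A$. Hence there is an integer solution
at a distance from $\xi_n$ that is bounded independently of $n$. For large $n$
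it is positive.
\end{proof}

We can now put the parts together.

\begin{theorem} \label{thm:codes}
Given a primitive substitution $\sigma$ with $X_\sigma$ aperiodic, one can
compute a finite set $\Pi$ of block codes on $X_\sigma$ with the following
property. Every factor map from $X_\sigma$ onto an aperiodic subshift is a
member of $\Pi$ followed by a conjugacy.
\end{theorem}

\begin{proof}
Run the algorithm of Proposition~\ref{prop:search} on every template. Whenever
it returns a solution, compute the block code of
Proposition~\ref{prop:tofactor} and put it in $\Pi$.

Let $\pi$ be a factor map onto an aperiodic subshift. We may assume that $\pi$
is a block code. Apply Proposition~\ref{prop:tosolution} to all large multiples
$n$ of $P$. Some template $\varphi$ arises for infinitely many of them. This
template is persistent, and $E_\varphi = E_\pi$ by
Corollary~\ref{cor:periodic}.

So $\varphi$ is not rejected. We obtain a multiple $n'$ of $P$ and a code
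$\pi' \in \Pi$ with
$$ \pa^{n'}(E_{\pi'}) = E_\varphi = E_\pi = \pa^{n'}(E_\pi), $$
where the last equality is Corollary~\ref{cor:periodic} again. Since $\pa$ is
injective, $E_{\pi'} = E_\pi$. This relation has infinitely many classes, so the
image of $\pi'$ is aperiodic. Lemma~\ref{lem:rigid} finishes the proof.
\end{proof}

\begin{theorem} \label{thm:main}
Given a minimal morphic subshift, one can compute primitive substitutions
$\sigma_1, \ldots, \sigma_k$ such that each $X_{\sigma_i}$ is an aperiodic
factor of it, and each of its aperiodic subshift factors is conjugate to
exactly one $X_{\sigma_i}$.
\end{theorem}

\begin{proof}
We use Theorem~\ref{thm:known} throughout. If the given subshift is finite, the
list is empty. Otherwise, replace it by a conjugate $X_\sigma$ and compute the
set $\Pi$ of Theorem~\ref{thm:codes}. The images of the codes in $\Pi$ are
minimal morphic subshifts. Discard the finite ones, keep one from each conjugacy
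class, and find a primitive substitution for each that remains.
\end{proof}

\begin{corollary}
It is decidable whether two minimal morphic subshifts have a common aperiodic
subshift factor. It is also decidable whether all aperiodic subshift factors of
a minimal morphic subshift are conjugate to it.
\end{corollary}

\section{Deciding flow equivalence}

The {\it suspension} of a subshift $X$ is the space $X \times [0,1]$ with
$(x,1)$ identified with $(Sx,0)$. Two subshifts are {\it flow equivalent} if
there is a homeomorphism between their suspensions that preserves the direction
of the flow lines. By the theorem of Parry and Sullivan \cite{PS} (see also
\cite{BCE}), two minimal subshifts are flow equivalent if and only if they have
nonempty clopen subsets whose first-return maps are conjugate.

Call $Y$ a {\it flow factor} of $X$ if $Y = f[X]$ for some block morphism $f$.
This relation is unaffected by replacing $X$ or $Y$ by a conjugate subshift.

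\begin{lemma} \label{lem:floweq}
Two aperiodic minimal subshifts $X$ and $Y$ are flow equivalent if and only if
$Y = f[X]$ for a block morphism $f$ that is injective on orbits.
\end{lemma}

\begin{proof}
Let $h : U \to V$ conjugate the first-return maps of clopen sets $U \subseteq X$
and $V \subseteq Y$. To $x \in U$ assign the word $h(x)[0,t)$, where $t$ is the
first-return time of $h(x)$ to $V$. To $x \notin U$ assign $\varepsilon$. This
assignment is locally constant. So, after a shift, it is a block morphism $f$.
It maps the orbit of $x \in U$ to the orbit of $h(x)$, and hence it is injective
on orbits and $f[X] = Y$.

Conversely, let $f$ have window $r$. Put $t(x) = |f(x[0,r))|$ and
$U = \{ x : t(x) > 0 \}$. Form the tower
$\{ (x,j) : x \in U, \ 0 \leq j < t(x) \}$ over the first-return map of $U$. The
map $(x,j) \mapsto S^jf(x)$ is continuous and onto $Y$, and it carries the tower
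map to $S$. It is injective on orbits because $f$ is. As $Y$ has no periodic
points, it is injective, and so it is a conjugacy. The image of
$U \times \{0\}$ is then a clopen subset of $Y$ whose first-return map is
conjugate to that of $U$.
\end{proof}

\begin{lemma} \label{lem:coalescent}
Let $X_\sigma$ and $X_\tau$ be aperiodic, with $\sigma$ and $\tau$ primitive.
They are flow equivalent if and only if each is a flow factor of the other.
\end{lemma}

\begin{proof}
One direction follows from Lemma~\ref{lem:floweq}. For the other, suppose that
$f[X_\sigma] = X_\tau$ and $g[X_\tau] = X_\sigma$, and put $e = gf$. The kernels
of $e, e^2, e^3, \ldots$ form an increasing chain. By
Corollary~\ref{cor:periodic} there are only finitely many of them, so $e^k$ and
$e^{k+1}$ have the same kernel for some $k$. Since $e^k$ is surjective on
orbits, $e$ is injective on orbits. Hence so is $f$, and
Lemma~\ref{lem:floweq} applies.
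\end{proof}

\begin{proposition} \label{prop:flowfactor}
Given primitive substitutions $\sigma$ and $\tau$ with aperiodic subshifts, one
can decide whether $X_\tau$ is a flow factor of $X_\sigma$.
\end{proposition}

\begin{proof}
Write $X = X_\sigma$ and $Y = X_\tau$, and let $\Delta$ be the alphabet of
$\tau$. Let $\tilde Q$, $\tilde C$ and $\tilde\ell_m^{\pm}$ be the quantities
$Q$, $C$ and $\ell_m^\pm$ for $\tau$. Put $c = 2\tilde C \tilde Q^2 + 1$. We
claim that if $Y$ is a flow factor of $X$, then $Y = \varphi[X]$ for a block
morphism
$$ \varphi : L_{cQ+2}(X) \to \Delta \cup \{\varepsilon\}. $$

By Lemma~\ref{lem:balanced}, we have $Y = F[X]$ with $F$ balanced, say of size
$H$. Let $m \geq 0$ be least such that $\tilde\ell_m^- \geq H$. Then
$\tilde\ell_m^+ \leq \tilde Q^2 H$. This is clear if $m = 0$, and otherwise
(\ref{eq:growth}) gives
$\tilde\ell_m^+ \leq \tilde Q^2 \tilde\ell_{m-1}^- < \tilde Q^2 H$.

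Each point of $Y$ is cut in a unique way into words $\tau^m(b)$. By
Lemma~\ref{lem:window}, a block of length $2\tilde C\tilde\ell_m^+ + 1 \leq cH$
determines whether one of these words starts at its centre, and if so, it
determines $b$. Let $g$ output $b$ in that case and $\varepsilon$ otherwise.
Then $g(\tau^m(z))$ is a shift of $z$, so $g[Y] = Y$.

By Lemma~\ref{lem:pieces}(a), the map $\varphi = gF$ has window $cQ+2$. The cuts
are at least $H$ apart and the pieces have length at most $H$, so the images of
$\varphi$ have length at most $1$. This proves the claim.

Therefore $Y$ is a flow factor of $X$ if and only if $\varphi[X]$ is conjugate
to $Y$ for one of these finitely many $\varphi$. We can test this by
Theorem~\ref{thm:known}.
\end{proof}

\begin{theorem} \label{thm:flow}
It is decidable whether two minimal morphic subshifts are flow equivalent.
Moreover, the aperiodic flow factors of a minimal morphic subshift fall into
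finitely many flow equivalence classes, and one can compute a representative of
each.
\end{theorem}

\begin{proof}
The suspension of a finite minimal subshift is a circle, and that of an
aperiodic one is not. So we may assume that the subshifts are aperiodic, and
replace them by conjugates $X_\sigma$ and $X_\tau$. The first statement now
follows from Lemma~\ref{lem:coalescent} and Proposition~\ref{prop:flowfactor}.

By Theorem~\ref{thm:template} and Lemma~\ref{lem:floweq}, every aperiodic flow
factor of $X_\sigma$ is flow equivalent to $\varphi[X_\sigma]$ for some template
$\varphi$. Discard the finite subshifts among these, and remove repetitions
using the first statement.
\end{proof}

\begin{corollary}
It is decidable whether the tiling spaces of two primitive substitutions are
homeomorphic.
\end{corollary}

\begin{proof}
Whatever tile lengths are chosen, the tiling space of $\sigma$ is homeomorphic
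to the suspension of $X_\sigma$. Locally a suspension is the product of an
interval and a totally disconnected set, so a homeomorphism maps flow lines
monotonically to flow lines. Whether it preserves their direction is locally
constant. It is therefore constant, since the suspension of a minimal subshift
is connected.

Reversing the flow on the suspension of $X_\tau$ gives the suspension of
$X_{\tau'}$, where $\tau'(b)$ is the reversal of $\tau(b)$. So the two spaces
are homeomorphic if and only if $X_\sigma$ is flow equivalent to $X_\tau$ or to
$X_{\tau'}$.
\end{proof}

\section{Open problems}

Our algorithms are far from practical. They examine every template, and the
integer $P$ is a multiple of $T!$. We do not know the complexity of listing the
factors, or how long a window the codes in Theorem~\ref{thm:codes} really need.

Our methods are topological. A measurable isomorphism is only approximated by
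block codes, and the proof of Theorem~\ref{thm:template} does not tolerate
errors. We do not know whether measure-theoretic isomorphism of primitive
substitution subshifts is decidable.

Finally, the proof of Lemma~\ref{lem:balanced} uses the fact that in one
dimension a change of lengths distorts all long blocks by nearly the same ratio.
In higher dimensions a homeomorphism of tiling spaces may also involve a linear
map of large distortion. Is homeomorphism of planar substitution tiling spaces
decidable?

\end{document}
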